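# Weight-balanced search trees with any balance below 1/2, at constant amortized cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weight-balanced trees have been known to be maintainable with O(1) amortized rotations only for balance parameters α ≤ 1 − 1/√2 ≈ 0.293. We achieve this for every α < 1/2, up to unavoidable rounding at small nodes. At the same time, every subtree with w leaves has height at most ⌈log w + ε⌉. The algorithm is deterministic and top-down. We show that balance 1/2 − ε costs 1/ε rotations per update, up to factors polynomial in log(1/ε) and log log n. We also prove a rigidity theorem: near 1/2, repairs of bounded size cannot work, and every algorithm needs Ω(log n) rotations in the worst case.

## 1. Introduction

A binary search tree with n keys has n + 1 leaves (empty subtrees). The *weight* |v| of a node is the number of leaves below it. Its *height* is its largest distance to such a leaf, which is at least ⌈log |v|⌉. Logarithms are binary. Throughout, 0 < ε ≤ 1/3.

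A tree is **ε-balanced** if the weights of the two children of every node v differ by at most max{1, ε|v|}. It is **ε-low** if every node v has height at most ⌈log |v| + ε⌉.

For |v| ≥ 1/ε, ε-balance is exactly the BB[α] condition of Nievergelt and Reingold [NR], with α = (1 − ε)/2: each child has weight at least α|v|. Lighter nodes must be *perfectly balanced*, meaning that their children's weights differ by at most 1. This allowance is necessary because of odd weights. For ε = 1/3 we get exactly BB[1/3], the strictest classical class that contains trees of every size.

### Previous results

- Blum and Mehlhorn [BM] maintain BB[α] with O(1) amortized rotations for 2/11 < α ≤ 1 − 1/√2. In m updates, only O(m/W) rotations occur at nodes of weight at least W. This is the property used in range trees and other augmented structures. Their best height bound is 2 log n.
- Lai and Wood [LW] gave top-down updates for part of this range, and Jugé [J] for the rest. By also constraining grandchildren, Jugé lowered the height to 1.8798 log n and the path length to 1.1271 n log n. The range of α stayed the same.
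- For larger α, the best bound I know is O(ε⁻¹ log n) amortized restructuring, by partial rebuilding [O].
- If only the height of the whole tree matters, Fagerberg [F1, F2] showed that height ⌈log(n+1) + ε⌉ costs Θ(1/ε) amortized work. That result gives no guarantee of weight balance.

See [IP] for a recent account of the literature.

### New results

Put C_ε = ε⁻⁶ log²(1/ε). The upper bounds refer to m insertions and deletions, starting from the empty tree. Invariants are required to hold between updates.

**Theorem 1.** A tree can be kept ε-balanced and ε-low by a deterministic top-down algorithm with O(C_ε) amortized rotations and O(log n + C_ε) amortized time per update.

For fixed ε the number of rotations is constant. Every subtree is within one level of optimal height, and the path length is n log n + O(n).

**Theorem 2.** A tree can be kept ε-balanced within the same bounds so that, for every W, rebalancing creates only O(C_ε m/W) new subtrees of weight at least W.

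Thus the Blum–Mehlhorn property also extends to every α < 1/2. Section 5 shows that Theorems 1 and 2 cannot be merged.

**Theorem 3.**

(a) A tree with at most n keys can be kept ε-balanced and ε-low with O(ε⁻¹(log(1/ε) + log log n)²) amortized rotations.

(b) For sufficiently small ε, start from any ε-balanced tree of weight at least 1/ε and repeatedly insert a new minimum. Every algorithm that keeps the tree ε-balanced, even an offline one, uses Ω(ε⁻¹/log²(1/ε)) amortized rotations.

**Theorem 4 (rigidity).**

(a) A finite sequence of positive real leaf weights admits at most one ordered full binary tree in which the children of every internal node v differ in weight by at most |v|/1000.

(b) Let ε ≤ 1/2000. Suppose that rebalancing after an update of an ε-balanced tree restores ε-balance and changes the root of some subtree of weight w, while keeping that subtree's key set. Then it uses at least log₃(w/3000) rotations. Consequently, every algorithm uses Ω(log n) rotations in some update.

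The algorithms of [BM, LW, J] repair a node with a bounded number of rotations. By Theorem 4, no such scheme can approach α = 1/2, whatever extra invariants it keeps.

### Method

We make partial rebuilding sublinear. The permitted imbalance is used to steer almost all subtree weights to a few standard values. Standard subtrees are interchangeable, so a later rebuilding can reuse them without opening them.

Several ingredients have precedents. Graded tolerances come from Itai, Konheim and Rodeh [IKR]. Blocks of tightly controlled weight appear in low-height schemes such as [F2], and recently in [R]. The steering is a stopped random walk, in the spirit of Kahane's singular measures [K]. The rigidity proof uses a form of the "one-third trick" of dyadic harmonic analysis.

## 2. Conventions

An insertion splits a leaf. A deletion removes a leaf and its parent, after the usual exchange with the successor. Either changes the weights on one root-to-leaf path by 1. Redundant updates can be filtered out by a search. Arithmetic has unit cost. We write (1 ± η)x for a number within ηx of x.

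We identify a node with its interval of leaves. When a tree is restructured, a node is *new* if its interval was not a node before.

**A restructuring with k new nodes needs at least k rotations and can be done with at most 2k.** The lower bound holds because a rotation replaces exactly one interval. For the upper bound, cut both trees at their common nodes. A piece with c new nodes has c + 1 internal nodes, and each of its two shapes can be turned into a right spine by at most c rotations [CW].

To *divide leaves proportionally* among consecutive places of given sizes, compute the exact cut positions and round them down. Any set of consecutive places then receives its share with an error below 1.

Set δ = ε/10 and γ = δ². We will use

log((1+2η)/(1−2η)) ≤ 6η for 0 ≤ η ≤ δ.  (1)

## 3. Templates

The *template* of a real number y > 1 is a binary tree whose nodes have real *sizes*. The root has size y.

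A node of size y > 1 has *rank* k = ⌈log y⌉. Write y = 2^(k−1)x with 1 < x ≤ 2. Its children have sizes

2^(k−2)(x − s(x)) and 2^(k−2)(x + s(x)), where s(x) = min{δ, x − 1, 2 − x}.

A node of size at most 1 has no children. It is called a *slot* and has rank 0. A slot is *regular* if its size is exactly 1.

The children's sizes sum to y, differ by at most δy, and lie in [2^(k−2), 2^(k−1)]. Hence ranks strictly decrease downwards, and slots have size in [1/2, 1]. A node of size 2^i, with i ≥ 0, roots a complete tree with 2^i regular slots.

**Lemma 5.** The template of y has at most 3y^(1−γ) irregular slots. If 1 ≤ L < y and L is a power of two, the nodes of size exactly L have total size at least y − 3Ly^(1−γ).

*Proof.* Write y = 2^(k−1)x as above. Consider the random walk X₀ = x, X_{i+1} = X_i ± s(X_i), with independent fair signs. It is absorbed at 1 and 2. Until absorption, 2^(k−1−i)X_i is the size at depth i on a random downward path. Every irregular slot is therefore a child of a depth-(k−1) node whose walk has not been absorbed.

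Let φ(x) = 1 + (x−1)(2−x) on (1, 2), and let φ(1) = φ(2) = 0. From an interior point, a step of length δ lowers the expectation of φ by at least δ². A shorter step reaches an endpoint with probability at least 1/2, and lowers the expectation by at least 1/2.

Since φ ≤ 5/4, each step multiplies the expectation by at most 1 − 0.8δ² ≤ 2^(−γ). Since φ ≥ 1 on (1, 2), the number of irregular slots is at most

2 · 2^(k−1) · (5/4) · 2^(−γ(k−1)) ≤ 3y^(1−γ).

For the second claim, stop the template at the first nodes of size at most L. The result is the template of y/L scaled by L, so the first claim applies. ∎

## 4. The data structure

### 4.1 Parameters

For j ≥ 1, let **η_j = δ/j² for Theorem 1**, and **η_j = δ for Theorem 2**. This is the only difference between the two algorithms.

Let L_j be the least power of two that is at least 30/η_j. Define

- d_j = 2 + ⌈γ⁻¹ log(18L_j)⌉ and Δ_j = η_j/(d_j + 3);
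- h_j = h₀ + d₁ + … + d_j and σ_j = 6(η₁ + … + η_j), with σ₀ = 0;
- A_j = 2^(h_j − σ_j)/(1 + 2η_{j+1}), for j ≥ 0.

Here h₀ is the least integer for which A₀ ≥ 100/Δ₁. The numbers A_j are the standard weights. Since η_{j+1} ≤ η_j ≤ 1/30 and Δ_{j+1} ≥ Δ_j/8, we have

0.8 · 2^(d_j) ≤ A_j/A_{j−1} ≤ 2^(d_j) and Δ_j A_{j−1} ≥ 100.  (2)

When j is fixed, we write η, L, d, Δ for η_j, L_j, d_j, Δ_j, and **A for A_{j−1}**.

### 4.2 Blocks

A *0-block* is a perfectly balanced tree. For j ≥ 1, a *j-block* is a template with a (j−1)-block placed in each slot, subject to the following invariant.

> Every template node v of size y and rank k, including the root and the slots, has *deviation* | |v|/(yA) − 1 | at most t_k := 2η − kΔ.

The root of a block can play two roles: it is a slot of the template above and the root of its own template. We treat these as two template nodes, the slot being visited first.

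Whenever the total weight has doubled or halved since the last *global rebuilding*, we rebuild the whole tree as a J-block. Here J is the least index for which the weight is at most 4A_J. Until the next global rebuilding the weight is at most 8A_J, and it is at least 2A_{J−1} if J ≥ 1.

By the invariant, every j-block B other than the whole tree satisfies

0.45A_j ≤ |B| ≤ 1.1A_j.  (3)

A template made for a j-block of weight w will have size w/A. By (2) and (3), this size lies in [2, 2^(d+3)]. So ranks are at most d + 3, and η ≤ t_k ≤ 2η.

**Lemma 6.** A j-block is ε-balanced, and each of its nodes v has height at most ⌈log |v| + σ_j⌉.

*Proof.* This is clear for j = 0. By induction, it suffices to consider a template node v of size y > 1.

Its children differ in weight by at most (δ + 2η)yA, and |v| ≥ (1 − 2η)yA. The difference is thus at most 4δ|v| ≤ ε|v|.

A block in a slot has weight at most (1 + 2η)A = 2^(h_{j−1} − σ_{j−1}). By induction its height is at most h_{j−1}. So v has height at most h_{j−1} + ⌈log y⌉. Finally, |v| ≥ (1 − 2η)yA and (1) give

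h_{j−1} + log y ≤ log |v| + σ_{j−1} + 6η = log |v| + σ_j. ∎

For η_j = δ/j² we have σ_j ≤ π²δ < ε. So the tree is then ε-low.

### 4.3 Rebuilding with reuse

There are two procedures, Make and Spread. A call issued directly by an update is *primary*, and the recursive calls it causes are *nested*. A block is *old* if it existed when the current primary call began. An old (j−1)-block is *good* if its weight is (1 ± η/2)A, and *bad* otherwise.

**Make_j(I)** turns an interval I of leaves into a j-block. For j = 0 it builds a perfectly balanced tree. For j ≥ 1 it does the following.

1. Take the template of |I|/A and divide I proportionally among its slots.
2. Call a template node of size exactly L a *run*. A run is *clean* if every old (j−1)-block meeting its interval is good. Inside each clean run, reassign the leaves as follows.
   - Find the first boundary between old (j−1)-blocks at or after the run's midpoint.
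   - Divide the leaves before that boundary proportionally among the first L/2 slots.
   - Put the next L/16 old blocks, **unchanged**, into the next L/16 slots.
   - Divide the remaining leaves proportionally among the last 7L/16 slots.
3. Call Make_{j−1} for every slot that has not received an old block.

A global rebuilding calls Make_J and treats no run as clean, at any depth of the recursion.

**Lemma 7.** After Make_j, with j ≥ 1, every node of the new template has deviation at most η/2. Every slot that did not receive an old block has deviation at most η/4.

*Proof.* After step 1, all deviations are at most 2/A ≤ η/50. Step 2 affects only nodes strictly inside clean runs.

In a clean run, the first part has weight within 1.2A of LA/2. The last part has weight within 1.2A + ηLA/32 of 7LA/16. Each slot in these two parts therefore has deviation at most

3/L + η/14 + 1/A ≤ η/10 + η/14 + η/100 < η/4.

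The reused blocks have deviation at most η/2 because they are good. A node's deviation is at most the largest deviation of a slot below it. ∎

**Spread(v)** applies to a template node v of rank k ≥ 1 in a j-block. It keeps the template, divides the leaves of v proportionally among the slots below v, and calls Make_{j−1} on each of these slots. Afterwards, every proper descendant of v in this template has deviation at most t_k + 2/A ≤ t_{k−1} − Δ/2.

We say that Make *renews* all nodes of its template, and that Spread(v) renews the proper descendants of v in its template. In both cases,

a renewed node of rank k has deviation at most t_k − Δ/2.  (4)

A reused block remains valid, because its invariant is internal to it. Both procedures therefore preserve all invariants.

### 4.4 Updates

A template node of size y and rank k is *critical* if its deviation exceeds t_k − 1/(yA). A node that is not critical can absorb one update. By (2) and (4), a node that has just been renewed is not critical.

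An update descends once from the root, and adjusts the weight of each node on leaving it.

1. On entering a j-block (j ≥ 1) whose template root is critical, call Make_j on that block.
2. At a template node v with a critical child, call Spread(v) before continuing from v.
3. On reaching a 0-block, perform the update and rebuild that block perfectly balanced.

No template node is critical when its weight changes, so the invariants are maintained. By Lemma 6, the tree has the shape required in Theorems 1 and 2.

## 5. Amortized analysis

The *weight of a call* is the number of leaves it is applied to. A call belongs to *layer j* if it is a Make_j, or a Spread in the template of a j-block.

Over all m updates, let P_j and N_j be the total weights of the primary and the nested calls of layer j. All calls made during global rebuildings are counted as primary. So are the rebuildings in step 3 of an update, which gives P₀ = O(A₀m) = O(C_ε m).

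**Lemma 8.** For j ≥ 1, P_j = O(m d²/η).

*Proof.* Global rebuildings contribute at most 2m.

Any other primary call is triggered by a critical node, of size y say. The call has weight at most 3yA, and it renews or replaces that node. By (4) and (2), at least ΔyA/2 − 1 ≥ ΔyA/4 updates have passed through the node since its last renewal. Charge 12/Δ to each of them.

An update passes through at most d + 4 template nodes of layer j. It is therefore charged O(d/Δ) = O(d²/η). ∎

The key estimate is that rebuilding work contracts from each layer to the next.

**Lemma 9.** For j ≥ 1, N_{j−1} ≤ (33/34)N_j + O(m d²/η²).

*Proof.* By (2) and (3), a nested Make_j uses a template of size y ≥ 2^(d−2). The choice of d gives y > L and 3y^(1−γ) ≤ y/(6L). By Lemma 5, this template has at most y/(6L) irregular slots and at least 5y/(6L) runs. The sizes of all these templates sum to N_j/A.

Every unclean run meets a bad old (j−1)-block B. The current primary call discards B. Indeed, B is not reused on its own because it is bad, and any larger reused block is disjoint from the run. Moreover |B| ≤ 1.1A, so B meets at most two layer-j runs of this primary call. The total number of unclean runs in nested calls is thus at most twice the number of (j−1)-blocks that are bad when discarded.

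We count these blocks by how they were born. A (j−1)-block is *born* when a layer-j call creates it. A primary Make_{j−1} keeps the block's leaves, and we regard the result as the same block. There are three cases.

- The block was born in a primary call of layer j. By (3), there are at most 3P_j/A such blocks.
- It was born in an irregular slot of a nested call. There are at most N_j/(6LA) such blocks.
- It was born in a regular slot of a nested call. By Lemma 7 its weight was then (1 ± η/4)A, so it received at least ηA/4 updates before being discarded as bad. Each update enters at most one (j−1)-block, so there are at most 4m/(ηA) such blocks.

The number of clean runs in nested calls is therefore at least

5N_j/(6LA) − 2[N_j/(6LA) + 3P_j/A + 4m/(ηA)] = N_j/(2LA) − (6P_j + 8m/η)/A.

Each clean run reuses weight at least (L/16)(1 − η/2)A ≥ LA/17. This weight is not passed to Make_{j−1}. Hence

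N_{j−1} ≤ N_j + P_j − N_j/34 + (L/17)(6P_j + 8m/η).

Lemma 8 and L = O(1/η) finish the proof. ∎

### Proof of Theorems 1 and 2

We have d_j = O(δ⁻² log(1/η_j)). So d_j²/η_j² is O(C_ε j⁵) for Theorem 1, and O(C_ε) for Theorem 2. Since N_j = 0 for all large j, unrolling Lemma 9 gives

N_j + P_j = O(C_ε m (j+1)⁵) for Theorem 1, and N_j + P_j = O(C_ε m) for Theorem 2.  (5)

Execute each primary call layer by layer, from the top. At layer j ≥ 1, open the old templates (or the part of a template) being replaced, and list their (j−1)-blocks with their weights. Merge this list with the list of new slots. The old and new parts have the same total weight w, so both lists have length O(w/A_{j−1}).

One scan finds the clean runs and the blocks to reuse. Reused blocks are never opened. The keys of the opened nodes are assigned to the replacement nodes in symmetric order.

The time spent restructuring, and the number of new nodes, are thus

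O(N₀ + P₀ + Σ_{j≥1} (N_j + P_j)/A_{j−1}) = O(C_ε m),

because A_j grows at least geometrically. By Section 2, this also bounds the rotations. The descent takes O(log n) time. This proves Theorem 1 and the cost bounds of Theorem 2.

It remains to count heavy new nodes. An ε-balanced tree of weight w has O(w/W) nodes of weight at least W, since nodes whose weights are within a factor less than 3/2 are disjoint. Calls of layer j create no node heavier than 9A_j. Let i be the least index with 9A_i ≥ W.

By (5), layer i creates O(C_ε m/W) nodes of weight at least W. The layers j > i create Σ_{j>i} O(C_ε m/A_{j−1}) = O(C_ε m/W) nodes altogether. ∎

**The two theorems cannot be merged.** Suppose that, for fixed ε, a deterministic algorithm had both guarantees, and insert n keys. Label each key by its position in a complete tree of height log n + O(1). This is an order-preserving labeling with O(n) labels.

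A key changes its label only if it lies in the subtree of a node that has a new child. That subtree weighs at most three times as much as the child. The new nodes have total weight Σ_{W≤n+1} O(n/W), so there are O(n log n) relabelings. But Bulánek, Koucký and Saks [BKS] proved that deterministic online labeling of n items with O(n) labels requires Ω(n log² n) relabelings.

## 6. The dependence on ε

Apart from δ = ε/10, the notation in this section is local.

### Proof of Theorem 3(a)

Let w be the weight at the last global rebuilding. Rebuild globally when the weight leaves (1 ± δ)w. This costs O(1/δ) amortized. Set

λ = ⌈c(log(1/δ) + log log(w+2))⌉ and Δ = δ/λ,

where c is a large absolute constant. Let Q be the least power of two that is at least 64/Δ. If w < 2Q, rebuild the tree perfectly after every update, at cost O(Q).

Otherwise choose h so that u = w/2^h lies in [Q, 2Q). The tree is a complete binary tree over 2^h *cells*, each of which is a perfectly balanced subtree. We keep every cell's weight in (1 ± 2δ)u.

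Then the children of a node v above the cells differ by at most 2δ|v|. If v spans 2^k cells, its height is at most k + ⌈log((1+2δ)u)⌉. By (1), this is at most ⌈log |v| + 6δ⌉. So the tree is ε-balanced and ε-low.

**Groups.** Let g be the least power of two that is at least h. Put b₀ = 1, and

b_{i+1} = 2b_i if b_i < gQ, and b_{i+1} = b_i² otherwise.

Let ℓ be the least index with b_ℓ ≥ 2^h. Then ℓ ≤ log(gQ) + log h + 1 ≤ λ, provided c is large enough.

The whole row of cells is the single group of level ℓ. Each group of level i + 1 is partitioned into consecutive groups of level i. Their lengths, counted in cells, lie in [b_i, 2b_i) and are multiples of min{b_i, g}.

Every group below level ℓ has a sibling. If b_i ≤ g and i < ℓ, the level-i groups have length exactly b_i and are nodes of the tree. Larger groups need not be nodes.

For a set R of cells, let x(R) = weight(R)/(u · length(R)) − 1. We maintain

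|x(G)| ≤ t_i := 2δ − iΔ for every group G of level i.

At level 0 this is the required bound on cells. At level ℓ it holds automatically.

To *reset* a stretch R of cells at level i, divide its leaves evenly among its cells and rebuild these cells. Then partition R afresh into groups of levels at most i. This is possible if its length is at least b_i and is a multiple of min{b_i, g}. Each resulting group G has |x(G) − x(R)| ≤ 1/Q. A global rebuilding resets the whole row.

**Repair.** An update first rebuilds its cell, at cost O(Q). If some group now violates its bound, let G be the highest such group. Let i be its level and P its parent.

If b_i < gQ, reset P at level i. The new groups have |x| ≤ t_{i+1} + 1/Q ≤ t_i − Δ/16.

Now let b_i ≥ gQ. Assume x(G) > t_i, the other sign being symmetric. Since x(P) ≤ t_{i+1}, some sibling G′ of G has x(G′) ≤ t_i − Δ. Let Z consist of G, G′ and one adjacent sibling of each. Both G and G′ make up at least 1/8 of the length of Z, and x(G) ≤ t_i + 1/Q. Hence

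|x(Z)| ≤ t_i − Δ/8 + 1/Q.

If Z is contiguous, reset it. Otherwise Z consists of two stretches, each of length at least 2b_i. Let q = b_i/Q, which is a multiple of g.

Keep the leaves of each stretch, but add a multiple of q to the length of one and subtract it from the length of the other. Choose this multiple so that both lengths are within q of being proportional to the two weights. The cells in between shift position, keeping their contents and their groups.

The exactly proportional lengths are at least 2b_i(1−2δ)/(1+2δ) ≥ 1.75b_i. So both new lengths are at least b_i, and both stretches now have x within 2/Q of x(Z). Reset both. Every new group has

|x| ≤ t_i − Δ/8 + 4/Q ≤ t_i − Δ/16.

In all cases, groups above level i keep their weights and lengths. All lower violating groups lay inside G and have been replaced. So the invariant is restored.

**Cost.** The reset stretches contain O(ub_i) nodes. Nodes that partly overlap a reset stretch number O(h). They exist only if b_i ≥ g ≥ h, since otherwise P is itself a node.

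Between two reset stretches, cells move by a multiple of q. Every node there that spans at most q cells is therefore an old node. The larger nodes there number O(b_{i+1}/q) = O(Qb_i). So the repair creates O(ub_i) new nodes in all.

Since its creation, G has received at least Δub_i/16 updates. Each level thus costs O(1/Δ) per update, and the total is O(λ²/δ). ∎

### Proof of Theorem 3(b)

Let M = ⌊1/ε⌋, k = ⌈log M⌉ and t = 10k. We show that any t consecutive insertions of a new minimum cost Ω(M/t) rotations. Let T and T′ be the trees before and after them.

The highest node of weight at most M on the left spine of T has weight w ≥ M/3, and its subtree is perfectly balanced. Choose d so that u = w/2^d lies in [4t, 8t). Let X₀, X₁, … be its descendants d levels down. Each X_i has weight within 1 of u, and starts at a position within k of iu.

Consider indices 1 ≤ i ≤ M/(50t). The insertions leave the key set of X_i unchanged and move it t positions to the right. For small ε, it stays among the first M/3 leaves.

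If X_i is still a node of T′, it therefore lies in the corresponding perfectly balanced subtree of T′. It lies on a level whose average weight u′ satisfies |u′ − u| ≤ 2. This condition determines u′ independently of i. Comparing starting positions, iu + t is within 2k of a multiple of u′.

If both X_i and X_{2i} were nodes of T′, then t = 2(iu + t) − (2iu + t) would be within 6k of a multiple of u′. This is impossible, since t = 10k and u′ ≥ 40k − 2.

The pairs {i, 2i} with i odd are disjoint. Hence Ω(M/t) nodes have disappeared, and each of them needs its own rotation. ∎

## 7. Rigidity

### Proof of Theorem 4(a)

Put θ = 1/1000. Lay out the weights as consecutive half-open intervals of the real line, called *atoms*. Let T and T′ be two trees that satisfy the hypothesis. Extend each to an infinite complete binary tree by repeatedly bisecting the atoms. Every node is now an interval, and each child has (1 ± θ)/2 times the length of its parent.

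Let a be the increasing continuous map onto [0, 1] that sends the depth-i nodes of T to the dyadic intervals of length 2^(−i). It is linear on each atom. Define a′ from T′ in the same way.

For a point p in a depth-i node I = [l, r) of T, call 2^i(a(p) − a(l)) the *address of p in I*. It is the fractional part of 2^i a(p). We claim that

the address of p in I differs from (p − l)/|I| by at most 1.01θ.  (6)

To see this, interpolate the map from address to relative position linearly between the endpoints of the nodes k levels below I. Passing from k to k + 1 changes the interpolant by at most (θ/2)((1+θ)/2)^k. These bounds sum to θ/(1−θ). The same statement holds for T′.

The *ratio* of two intervals is the larger length divided by the smaller. A **clash** is a pair of nodes I of T and I′ of T′ such that

- their ratio lies in [1.4, 1.5], and
- |I ∩ I′| ≥ min{|I|, |I′|}/7.

We use two simple facts.

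(i) Replacing each of two nodes by one of its children changes their ratio by a factor of at most (1+θ)/(1−θ) < 1.003.

(ii) Sufficiently deep intersecting nodes of T and T′ are dyadic subintervals of the same atom. Their ratio is a power of two. If it is 1, they are the same interval and give each point the same address.

**Step 1: if T ≠ T′, there is a clash.** A tree is determined by its sequence of leaf depths. Let p be the left endpoint of the first atom whose depths in the two trees differ. Then a = a′ up to and including p.

So for every k, the two depth-k nodes containing p have the same left endpoint, and one contains the other. Their ratio is 1 for k = 0 and at least 2 for large k. By (i), it lies in [1.4, 1.5] for some k.

**Step 2: every clash yields a deeper clash.** Let I and I′ be a clash, with depths i and i′. By symmetry, assume ρ = |I|/|I′| lies in [1.4, 1.5]. Put e = 0 if ρ ≤ 1.45, and e = 1 otherwise. Then |2^e/ρ − 1| ≥ 2/7. Define

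f(p) = 2^(i+e) a(p) − 2^(i′) a′(p).

By (6), the values of f at the two ends of I ∩ I′ differ by at least

(|I ∩ I′|/|I′|) · |2^e/ρ − 1| − 6.06θ ≥ 2/49 − 0.00606 > 1/32.

By continuity, some interior point p of I ∩ I′ satisfies 32f(p) ∈ ℤ + 1/3.

Let I_k be the node of T at depth i + e + k that contains p. Let I′_k be the node of T′ at depth i′ + k that contains p. Let ρ_k be their ratio.

For k ≥ 5, the addresses of p in I_k and I′_k differ by 2^k f(p) ≡ ±1/3 (mod 1). So they are distinct, and they differ by at most 2/3. Consequently, either both are at least 1/6 or both are at most 5/6.

By (6), both intervals then extend from p in a common direction by at least 1/7 of their own length. Thus **the overlap condition holds for every k ≥ 5**.

The choice of e gives ρ₀ ≤ 1.45, so ρ₅ ≤ 1.5 by (i). Since the two addresses are distinct, (ii) gives ρ_k ≥ 2 for all large k. Take the last k ≥ 5 with ρ_k ≤ 1.5. By (i), ρ_k ≥ 1.4, so I_k and I′_k form a clash.

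If T ≠ T′, Steps 1 and 2 give clashes that are arbitrarily deep in both trees. This contradicts (ii). ∎

### Proof of Theorem 4(b)

Let T be the tree after the update but before rebalancing, and let T′ be the rebalanced tree. In both, the children of any node v with |v| ≥ 3000 differ in weight by at most (|v|+1)/2000 + 1 ≤ |v|/1000.

Let r be a common node of weight w that is split differently in the two trees. Take as atoms the maximal common nodes strictly inside r. Over these atoms, T and T′ induce different trees. By part (a), one of these induced trees has an internal node v of weight below 3000.

The path from r to v has at least log₃(w/3000) nodes other than r. None of them is common to T and T′, so each requires its own rotation.

Finally, insert n keys in decreasing order. If the root key stayed the same from the time there are ⌈n/4⌉ keys, its right subtree would never grow, and the root would end up unbalanced. So some insertion changes the root of a tree of weight at least n/4. That insertion costs at least log₃ n − O(1) rotations. ∎

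## 8. What remains open

The constants in Theorems 1 and 2 are large, and I make no claim of practicality. I do not know whether ε⁻¹ polylog(1/ε) amortized rotations suffice independently of n. Theorem 3 gives this bound when log n is at most polynomial in 1/ε. The exact balance at which rigidity begins, and the exact worst-case cost beyond it, also remain open.

## References

[BKS] J. Bulánek, M. Koucký, M. Saks. Tight lower bounds for the online labeling problem. STOC 2012. arXiv:1112.5636.

[BM] N. Blum, K. Mehlhorn. On the average number of rebalancing operations in weight-balanced trees. *Theoretical Computer Science* 11, 1980.

[CW] K. Culik II, D. Wood. A note on some tree similarity measures. *Information Processing Letters* 15, 1982.

[F1] R. Fagerberg. Binary search trees: how low can you go? SWAT 1996.

[F2] R. Fagerberg. The complexity of rebalancing a binary search tree. FSTTCS 1999.

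[IKR] A. Itai, A. Konheim, M. Rodeh. A sparse table implementation of priority queues. ICALP 1981.

[IP] J. Iacono, A. Pareek. Dynamically optimal weight-balanced binary search trees. arXiv:2610.29574, 2026.

[J] V. Jugé. Grandchildren-weight-balanced binary search trees. WADS 2025. arXiv:2410.08825.

[K] J.-P. Kahane. Trois notes sur les ensembles parfaits linéaires. *L'Enseignement Mathématique* 15, 1969.

[LW] T. Lai, D. Wood. A top-down updating algorithm for weight-balanced trees. *International Journal of Foundations of Computer Science* 4, 1993.

[NR] J. Nievergelt, E. Reingold. Binary search trees of bounded balance. *SIAM Journal on Computing* 2, 1973.

[O] M. Overmars. *The Design of Dynamic Data Structures*. LNCS 156, 1983.

[R] N. Rotbart. Tight B-trees for adjacency labeling. arXiv:2611.11444, 2026.
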